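\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\msr}[1]{\textup{MSR-$#1$}}
\newcommand{\cmsr}[1]{\textup{CMSR-$#1$}}
\newcommand{\gapcmsr}[2]{\textup{$#1$-gap-CMSR-$#2$}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\lp}{\mathrm{lp}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\bf Constant-factor approximation and a sharp noise threshold\\
for strip recovery from any number of maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $d$ genomic maps on the same $n$ markers, Complement Maximal Strip
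Recovery (\cmsr{d}) asks for the fewest markers whose deletion leaves the maps
composed of common strips. The best approximation ratio known for general $d$
has been $d+1.5$. We show that the number of maps does not matter: there is a
deterministic $4$-approximation that runs in time polynomial in $n$ and $d$.
Under the Unique Games Conjecture, we also show that the ratio $3-\eps$ is
NP-hard to achieve for every large enough constant $d$. The two results
together determine exactly how much noise strip recovery tolerates. If deleting
a fraction $1/3-\eps$ of the markers suffices, then our algorithm recovers
strips of total length at least $3\eps n/2$. If a fraction $1/3+\eps$ may have
to be deleted, then recovering $\eps n$ markers is hard. We also obtain a
$6$-approximation for \gapcmsr{\delta}{d}, and a tight ratio of $3$ for maps
whose common order has an acyclic Hasse diagram.
\end{abstract}

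\section{Introduction}

Genomes are compared by cutting them into syntenic blocks, which are runs of
gene markers that the genomes share. A single misplaced marker can break a
block in two, so such markers have to be found and discarded. Zheng, Zhu, and
Sankoff~\cite{ZZS07} turned this task into an optimization problem for two
genomic maps, and Chen, Fu, Jiang, and Zhu~\cite{CFJZ09} extended it to $d$
maps.

In this paper a \emph{map} is a signed permutation of $n$ distinct markers, and
the input consists of $d\ge2$ maps $G_1,\ldots,G_d$. A set $K$ of markers is a
\emph{solution} if the $d$ subsequences induced by $K$ can be cut into the same
\emph{strips}. A strip is a string of two or more markers that occurs in every
subsequence, either as it is or reversed with all signs changed. For example,
the three maps
$$
1\;\;2\;\;3\;\;4\;\;5,\qquad\quad
1\;\;3\;\;2\;\;{-5}\;\;{-4},\qquad\quad
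4\;\;3\;\;5\;\;1\;\;2
$$
have no strip in common, but deleting the marker $3$ leaves the strips
$\langle1,2\rangle$ and $\langle4,5\rangle$. \emph{Maximal Strip Recovery}
(\msr{d}) maximizes $|K|$, and \emph{Complement Maximal Strip Recovery}
(\cmsr{d})~\cite{WZ10} minimizes $n-|K|$. We write $l^*$ and $k^*=n-l^*$ for
the two optima. When most markers are reliable, the second objective is the
more demanding one to approximate.

Jiang~\cite{Ji11} proved that both problems are APX-hard for every $d\ge2$. For
\msr{d} he showed that the approximation ratio must grow with $d$. His
reduction from multidimensional matching, combined with a theorem of Lee,
Svensson, and Thiery~\cite{LST24}, gives a lower bound of $\Omega(d)$ unless
$\mathrm{NP}\subseteq\mathrm{BPP}$, which is within a constant factor of the
$2d$-approximation in~\cite{CFJZ09,Ji11}.

For \cmsr{d} the dependence on $d$ has remained unknown. Jiang's lower bounds
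for large $d$ come from Vertex Cover. They are $7/6-O(\log d/d)$ for constant
$d$ and $1.3606$ for unbounded $d$, and the latter becomes $2-\eps$ under the
Unique Games Conjecture by~\cite{KR08}. For two maps, the ratio of the best
algorithm went from $3$~\cite{JLLWZ12} to $7/3$~\cite{LGLW12} to
$2$~\cite{JGZZ19}. For more maps, the best ratio we know of is $d+1.5$, due to
Bulteau, Fertin, Jiang, and Rusu~\cite{BFJR12}. A dependence on $d$ looks
natural, because one deleted marker can bring together a different pair of
markers in each map. Our main result removes it, and improves the ratio for
every $d\ge3$:

\begin{theorem}\label{thm:main}
There is a deterministic algorithm, running in time polynomial in $n$ and $d$,
that finds a solution $K$ with
$$
n-|K|\le 4k^*
\qquad\text{and}\qquad
|K|\ge\frac{n-3k^*}{2}.
$$
In particular, \cmsr{d} has a $4$-approximation even if $d$ is part of the input.
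\end{theorem}

Our next theorem shows that the coefficient $3$ in the second inequality is
optimal, and that \cmsr{d} is harder to approximate than Vertex Cover. It
assumes Khot's Unique Games Conjecture~\cite{Kh02}. A proof of the conjecture
has been announced in a recent preprint~\cite{OAI26}; we keep it as an explicit
hypothesis.

\begin{theorem}\label{thm:hard}
Assume the Unique Games Conjecture. For every $\eps>0$ and every sufficiently
large constant $d$, it is NP-hard to distinguish $k^*\le(1/3+\eps)n$ from
$k^*\ge(1-\eps)n$, even if all markers are positive in all maps. Hence, for
every $\eps>0$ and every sufficiently large constant $d$, \cmsr{d} is NP-hard
to approximate within $3-\eps$.
\end{theorem}

So one third is the exact noise threshold of strip recovery. Below it, a
constant fraction of the markers can be recovered from any number of maps.
Above it, no constant fraction can be guaranteed.

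The two theorems also settle a question of \emph{paired approximation} in the
sense of Eppstein~\cite{Ep10}, where an algorithm need only do well on one of
two objectives for each input. Jiang~\cite{Ji11} observed that the pair
(\msr{2}, \cmsr{2}) is APX-hard. For unbounded $d$ we have a tight bound:

\begin{corollary}\label{cor:paired}
For every $\eps>0$, the solution in Theorem~\ref{thm:main} is a
$(3+\eps)$-approximation for \cmsr{d} or a $(2+6/\eps)$-approximation for
\msr{d}. Under the Unique Games Conjecture, for all constants $\eps>0$ and $c\ge1$
and all sufficiently large $d$, it is NP-hard to find a solution that is a
$(3-\eps)$-approximation for \cmsr{d} or a $c$-approximation for \msr{d}.
\end{corollary}

For \cmsr{d} alone we do not close the gap between $3$ and $4$ in general. We
do close it for a class of instances. The maps define a partial order, in which
one marker precedes another if all maps agree that it does
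(Section~\ref{sec:pre}). Let $H$ be the Hasse diagram of this order. Cycles in
$H$ are understood as undirected.

\begin{theorem}\label{thm:forest}
For any $d$, \cmsr{d} has a polynomial-time $3$-approximation if $H$ is a
forest, and a polynomial-time $(3+4/B)$-approximation if $H$ has no cycle of
length at most $B$. Theorem~\ref{thm:hard} holds even if $H$ is a disjoint
union of paths.
\end{theorem}

Bulteau, Fertin, and Rusu~\cite{BFR13} introduced the \emph{$\delta$-gap
constraint}: in each input map, at most $\delta$ markers may lie between two
consecutive markers of a strip. The resulting problem \gapcmsr{\delta}{d} also
has a $(d+1.5)$-approximation~\cite{BFJR12}. Our methods carry over:

\begin{theorem}\label{thm:gap}
For all $\delta\ge1$ and $d\ge2$, \gapcmsr{\delta}{d} has a $6$-approximation
that runs in time polynomial in $n$ and $d$. Theorem~\ref{thm:hard} holds for
\gapcmsr{\delta}{d} for every $\delta\ge1$.
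\end{theorem}

Our algorithm rounds a linear program at a threshold, as is standard for Vertex
Cover. The difficulty is that deleting a marker can leave its neighbor without
a strip, so the problem is not monotone. We count these stranded markers by the
Euler characteristic of a forest. To obtain the forest, we cancel cycles in the
fractional solution as one would in a network flow. The key fact is that this
operation preserves the constraints of all $d$ maps at once.

Section~\ref{sec:pre} sets up the linear program. Section~\ref{sec:forest}
rounds it when its support is a forest, and Section~\ref{sec:general} reduces
the general case to this one. Section~\ref{sec:hard} proves the lower bound.
Section~\ref{sec:more} treats the gap constraint and paired approximation, and
Section~\ref{sec:remarks} lists open questions.

\section{Preliminaries}\label{sec:pre}

\paragraph{Joined pairs.}
Let $V=\{1,\ldots,n\}$ be the set of markers. By renaming and reorienting
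markers we may assume that $G_1=\langle1,\ldots,n\rangle$. Write $u\prec v$ if,
in each map, either $u$ and $v$ are both positive and $u$ comes first, or they
are both negative and $v$ comes first. This is the candidate-successor relation
of~\cite{BFJR12}. It is a strict partial order, and $u\prec v$ implies $u<v$.
A pair of markers \emph{spans} $z$ in a map if $z$ lies strictly between them
in that map.

Let $S\subseteq V$. Two markers $u\prec v$ of $S$ are \emph{joined in $S$} if
they span no marker of $S$ in any map. A marker of $S$ is \emph{lone} if it is
joined to no other. Consecutive markers of a strip are joined. Conversely, the
joined pairs of $S$ are consecutive in the order that $G_1$ induces on $S$, so
they form disjoint paths, and each such path is a strip. Thus $S$ is a solution
if and only if it has no lone marker. Deleting markers does not separate a
remaining joined pair, so deleting the lone markers of any set gives a solution.

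An \emph{arc} is a pair $(u,v)$ with $u\prec v$ such that no $w$ satisfies
$u\prec w\prec v$. The Hasse diagram $H=(V,E)$ is the graph of all arcs.

\begin{lemma}\label{lem:arcs}
In an optimal solution, every joined pair is an arc.
\end{lemma}

\begin{proof}
Suppose that $u$ and $v$ are joined in $K$ and that $u\prec w\prec v$. In every
map, $w$ lies between $u$ and $v$, which are consecutive among the markers of
$K$. So $w\notin K$, and no other joined pair spans $w$. In $K\cup\{w\}$ the
marker $w$ is joined to both $u$ and $v$, and all other joined pairs remain
joined. This is a larger solution.
\end{proof}

\paragraph{The linear program.}
We use a variable $x_z$ for deleting the marker $z$, and a variable $y_e\ge0$
for joining the arc $e$. Let $\inn(z)$ be the sum of $y_e$ over the arcs
$(u,z)$, and $\out(z)$ the sum over the arcs $(z,v)$. Let $\spn_i(z)$ be the sum
over the arcs that span $z$ in $G_i$. We minimize $\sum_z x_z$ subject to the
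following constraints, for all $z\in V$ and $1\le i\le d$:
\begin{gather}
x_z+\inn(z)+\out(z)\ge1,\label{eq:keep}\\
x_z+\inn(z)\le1,\qquad x_z+\out(z)\le1,\label{eq:ends}\\
\spn_i(z)\le x_z.\label{eq:span}
\end{gather}
The program has polynomial size. Let $\lp$ be its optimum.

An optimal solution $K$ gives a feasible point by Lemma~\ref{lem:arcs}. Indeed,
a marker of $K$ has at least one partner, and at most one on each side. In each
map, a marker of $K$ is spanned by no joined pair, and a deleted marker by at
most one. Hence $\lp\le k^*$.

We call $(x,y)$ \emph{admissible} if $y\ge0$ and \eqref{eq:ends}
and~\eqref{eq:span} hold. This implies $0\le x_z\le1$. The \emph{support} is the
graph on $V$ formed by the arcs with $y_e>0$.

\section{A $3$-approximation for forests}\label{sec:forest}

The following proposition is the basis of all our algorithms. It does not
assume~\eqref{eq:keep}, because we will have to give up that constraint in the
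next section.

\begin{proposition}\label{prp:round}
Let $(x,y)$ be admissible, and suppose that its support is a forest. Put
$q_z=1-\inn(z)-\out(z)$. In polynomial time we can find a solution $K$ with
\begin{align}
n-|K|&\le\sum_z\bigl(2x_z+\max\{q_z,0\}\bigr),\label{eq:r1}\\
n-2|K|&\le\sum_z\bigl(2x_z+q_z\bigr).\label{eq:r2}
\end{align}
\end{proposition}

\subsection{Rounding at a threshold}

Fix $\theta\in(0,1/2)$. Call $z$ a \emph{survivor} if $x_z<\theta$. Let
$S_\theta$ be the set of survivors, and let $K_\theta$ be the solution obtained
by deleting the lone markers of $S_\theta$. There are at most $n+1$ different
sets $S_\theta$. The algorithm tries them all and returns the largest
$K_\theta$.

For the analysis, let $F_\theta$ be the forest on $V$ formed by the arcs with
$y_e\ge\theta$, and let $\deg_\theta(z)$ be the degree of $z$ in $F_\theta$.
By~\eqref{eq:span}, no arc of $F_\theta$ spans a survivor in any map. Therefore:
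\begin{quote}
$(*)$\quad If $z$ is a survivor, then every connected subgraph of $F_\theta$
that avoids $z$ lies entirely on one side of $z$ in each map.
\end{quote}

\begin{lemma}\label{lem:two}
If a component of $F_\theta$ contains two or more survivors, then none of them
is lone in $S_\theta$.
\end{lemma}

\begin{proof}
Let $u$ be a survivor in the component. Let $P$ be a path in $F_\theta$ from
$u$ to a nearest other survivor $v$, and let $w$ be the neighbor of $u$ on $P$.
Assume $u\prec w$; the case $w\prec u$ is symmetric.

In each map, the two ends of an arc have the same sign, so all markers of $P$
have the same sign. By $(*)$ applied to $P-u$, the markers $v$ and $w$ lie on
the same side of $u$ in each map. Hence $u\prec v$. Any survivor $z$ other than
$u$ and $v$ is not on $P$, so by $(*)$ it does not lie between $u$ and $v$ in
any map. Thus $u$ and $v$ are joined.
\end{proof}

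So each component has at most one lone marker. Counting components is too
wasteful, since a component may be a strip that costs the linear program
nothing. To correct for this, let $t_z$ be the minimum of $1/2$ and the numbers
$1-y_e$ over the arcs $e$ incident to $z$. Call $z$ \emph{anchored} if
$\theta>t_z$.

If $z$ is anchored, then $t_z<1/2$, and some arc $e$ at $z$ has
$y_e=1-t_z>\theta$. This arc belongs to $F_\theta$. By~\eqref{eq:ends}, both of
its ends have $x$-value at most $t_z$, so both are survivors. By
Lemma~\ref{lem:two}, $z\in K_\theta$.

For a component $C$ of $F_\theta$, define
$$
\chi(C)=\sum_{\substack{z\in C\\ z\text{ not anchored}}}
\Bigl(1-\frac{\deg_\theta(z)}2\Bigr).
$$

\begin{lemma}\label{lem:euler}
If $C$ has no anchored marker, then $\chi(C)=1$. Otherwise $\chi(C)\ge0$. In
both cases, $C$ contains at most $\chi(C)$ lone markers of $S_\theta$.
\end{lemma}

\begin{proof}
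Since $C$ is a tree, the sum of $1-\deg_\theta(z)/2$ over all of its markers is
$1$. Together with Lemma~\ref{lem:two}, this settles the first case.

Suppose that $C$ has an anchored marker. Then $C$ has two survivors, and hence
no lone marker. Every anchored marker $z$ is a survivor of degree at least one.
If its degree is one, then $C-z$ is connected, so by $(*)$ the marker $z$ is the
first or the last marker of $C$ in $G_1$. Thus at most two anchored markers
contribute $1/2$ to the full sum, and the other anchored markers contribute at
most $0$. It follows that $\chi(C)\ge0$.
\end{proof}

\subsection{Averaging over the threshold}

Now choose $\theta$ uniformly from $(0,1/2)$. The expected contribution of $z$
to $\sum_C\chi(C)$ is
$$
p_z=2\int_0^{t_z}\Bigl(1-\frac{\deg_\theta(z)}2\Bigr)\,d\theta
=2t_z-\sum_{e\ni z}\min\{y_e,t_z\}.
$$

\begin{lemma}\label{lem:p}
For every marker $z$, we have $p_z\le\max\{q_z,0\}$ and $p_z\le q_z+1-2t_z$.
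\end{lemma}

\begin{proof}
Write $t=t_z$. If $t=1/2$, then every arc at $z$ has $y_e\le1/2$, so $p_z=q_z$.
Otherwise fix an arc $f$ at $z$ with $y_f=1-t$. With sums over the other arcs
at $z$,
$$
p_z=t-\sum_{e\ne f}\min\{y_e,t\},\qquad q_z=t-\sum_{e\ne f}y_e.
$$
Let $j$ be the number of these arcs with $y_e>t$. If $j=0$, then $p_z=q_z$. If
$j\ge1$, then $p_z\le0$. This proves the first inequality.

For the second, $p_z-q_z$ is the sum of $y_e-t$ over these $j$ arcs. If $j=1$,
this is at most $1-2t$, because $y_e\le1-t$ by the definition of $t$. Suppose
$j\ge2$. By~\eqref{eq:ends}, the other arcs on the same side of $z$ as $f$ have
total value at most $t$. So the $j$ arcs all lie on the opposite side, where
the total value is at most $1$. Hence $p_z-q_z\le1-jt\le1-2t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:round}]
A marker $z$ fails to survive with probability at most $2x_z$. By
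Lemma~\ref{lem:euler},
$$
n-\Ex|K_\theta|\le\sum_z(2x_z+p_z).
$$
The returned solution has $|K|\ge\Ex|K_\theta|$, so the first inequality of
Lemma~\ref{lem:p} gives~\eqref{eq:r1}. Also, $z$ is anchored with probability
$1-2t_z$, and anchored markers belong to $K_\theta$. Hence
$\sum_z(1-2t_z)\le\Ex|K_\theta|$, and the second inequality of
Lemma~\ref{lem:p} gives~\eqref{eq:r2}.
\end{proof}

We can now prove the algorithmic part of Theorem~\ref{thm:forest}. Let $(x,y)$
be an optimum of the linear program. By~\eqref{eq:keep}, $q_z\le x_z$. If $H$
is a forest, then \eqref{eq:r1} gives $n-|K|\le3\,\lp\le3k^*$.

Suppose instead that $H$ has no cycle of length at most $B$. For a residue $r$
modulo $B$, cut $G_1$ after each marker congruent to $r$. Set $y_e=0$ for every
arc $e=(u,v)$ that has $v-u\ge2$ and crosses a cut. The pair $(x,y)$ stays
admissible. Each cut is now crossed by at most one arc of the support, so a
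cycle of the support would lie within $B$ consecutive markers. Thus the support
is a forest.

For a random $r$, an arc with $v-u\ge2$ is removed with probability at most
$(v-u)/B\le2(v-u-1)/B$. Moreover, for the original $y$,
$$
\sum_{e=(u,v)}(v-u-1)\,y_e=\sum_z\spn_1(z)\le\lp.
$$
So for the best $r$ the removed arcs have total value at most $2\,\lp/B$. Each
removed arc has two ends, so afterwards
$\sum_z\max\{q_z,0\}\le\lp+4\,\lp/B$. Now \eqref{eq:r1} gives the ratio $3+4/B$.

\section{A $4$-approximation for \cmsr{d}}\label{sec:general}

In general we break the cycles of the support by moving value around them.
Primes denote quantities computed from $(x',y')$.

\begin{lemma}\label{lem:reroute}
From an admissible $(x,y)$ we can compute, in polynomial time, an admissible
$(x',y')$ whose support is a forest, such that $\sum_zx'_z\le\sum_zx_z$ and, for
every $z$,
\begin{equation}\label{eq:inv}
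x'_z+\inn'(z)=x_z+\inn(z),\qquad x'_z+\out'(z)=x_z+\out(z).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to remove one arc from a cycle $Z$ of the support while keeping the
other stated properties, and to repeat this at most $|E|$ times.

Walk once around $Z$. Put $h_e=1$ if the arc $e$ is traversed from its smaller
marker to its larger one, and $h_e=-1$ if it is traversed the other way. Put
$h_e=0$ for arcs not on $Z$. Both signs occur on $Z$. Reversing the walk if
necessary, assume that $\sum_eh_e\ge0$.

The walk leaves each marker as often as it enters it. So the sum of $h_e$ over
the arcs $(u,z)$ equals the sum over the arcs $(z,v)$. Call this common value
$a_z$. Let $\lambda$ be the least $y_e$ among the arcs with $h_e=-1$, and set
$$
y'_e=y_e+\lambda h_e,\qquad x'_z=x_z-\lambda a_z.
$$
Then $y'\ge0$ and its support is strictly smaller. The equations~\eqref{eq:inv}
hold, and they imply~\eqref{eq:ends}. Since $\sum_za_z=\sum_eh_e\ge0$, the sum
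of the $x$-values does not increase.

It remains to check~\eqref{eq:span}. Fix a map $G_i$ and a marker $z$. All
markers of $Z$ have the same sign in $G_i$. Hence the walk traverses all arcs
with $h_e=1$ in one direction along $G_i$, and all arcs with $h_e=-1$ in the
opposite direction. A closed walk crosses the point immediately to the left of
$z$ equally often in both directions. So the sum of $h_e$ over the arcs that
cross this point is zero.

These arcs are of two kinds: those that span $z$, and those whose right end in
$G_i$ is $z$. The latter are the arcs $(u,z)$ if $z$ is positive in $G_i$, and
the arcs $(z,v)$ if $z$ is negative. In either case their $h$-values sum to
$a_z$. Therefore
$$
\spn'_i(z)=\spn_i(z)-\lambda a_z\le x_z-\lambda a_z=x'_z .
$$

All numbers stay in $[0,1]$ and remain integer multiples of the reciprocal of
the initial common denominator, so the running time is polynomial.
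\end{proof}

The algorithm for Theorem~\ref{thm:main} has three steps:
\begin{enumerate}
\item Find an optimum $(x,y)$ of the linear program.
\item Transform it into $(x',y')$ by Lemma~\ref{lem:reroute}.
\item Round $(x',y')$ by Proposition~\ref{prp:round}.
\end{enumerate}
Adding the two equations in~\eqref{eq:inv} and using~\eqref{eq:keep}, we get
\begin{equation}\label{eq:q}
q'_z=1-\inn'(z)-\out'(z)
=1-\inn(z)-\out(z)+2(x'_z-x_z)\le2x'_z-x_z .
\end{equation}
Since $x_z$ and $x'_z$ are nonnegative, $\max\{q'_z,0\}\le2x'_z$. So
\eqref{eq:r1} gives
$$
n-|K|\le4\sum_zx'_z\le4\,\lp\le4k^*,
$$
and \eqref{eq:r2} gives
$$
n-2|K|\le4\sum_zx'_z-\sum_zx_z\le3\,\lp\le3k^*.
$$
This proves Theorem~\ref{thm:main}.

\section{\cmsr{d} is hard to approximate within $3-\eps$}\label{sec:hard}

We reduce from a gap problem on digraphs, in which loops are allowed. A
\emph{cyclic labeling} gives each vertex $v$ a label $c(v)\in\Z_3\cup\{\star\}$.
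An edge $(u,v)$ is \emph{violated} if neither end has the label $\star$ and
$c(v)\ne c(u)+1$.

\begin{lemma}\label{lem:digraph}
Assume the Unique Games Conjecture. For every $\eps\in(0,1)$ there is a constant
$D$ such that the following two cases are NP-hard to distinguish, for digraphs
with $N$ vertices and with in-degrees and out-degrees at most $D$.
\begin{enumerate}
\item[\textup{(a)}] Some cyclic labeling violates no edge and uses $\star$ at
most $\eps N$ times.
\item[\textup{(b)}] Every set of at least $\eps N$ vertices contains an edge.
\end{enumerate}
\end{lemma}

Without the degree bound, this is essentially the construction that
Svensson~\cite{Sv13} and Guruswami and Lee~\cite{GL16} use for Feedback Vertex
Set. We need the degree bound to make $d$ a constant, so we include a proof by
standard methods in Section~\ref{sec:ug}.

\subsection{Reduction from cyclic labeling to \cmsr{d}}

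Take a digraph from Lemma~\ref{lem:digraph}, and let $m=\lceil1/\eps\rceil$ and
$L=3m+1$. For each vertex $v$, create a \emph{chain} of $L$ markers
$v_1,\ldots,v_L$. Thus $n=LN$. Greedily partition the edges into $4D$ classes
so that the edges within a class are vertex-disjoint. We build $4D+2$ maps, with
all markers positive. Larger values of $d$ are obtained by repeating a map.
\begin{itemize}
\item Two maps list the chains one after another, each chain in the order
$v_1\cdots v_L$. The second map takes the vertices in the reverse of the order
used by the first. As in~\cite{Ji11}, this makes markers of different chains
incomparable under $\prec$.
\item Each class of edges gives one map, which is a concatenation of blocks.
An edge $(u,v)$ of the class with $u\ne v$ gives the block
$$
u_1\;v_1\;u_2\;v_2\;\cdots\;u_L\;v_L .
$$
A loop at $v$ in the class gives the block $v_L\cdots v_1$. Every vertex $v$ not
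touched by the class gives the block $v_1\cdots v_L$.
\end{itemize}
The chain of a vertex without a loop is totally ordered by $\prec$. The chain
of a vertex with a loop has no comparable pair. So $H$ is a disjoint union of
paths.

\begin{lemma}\label{lem:yes}
In case \textup{(a)} there is a solution with at least $(2/3-2\eps)n$ markers,
and it satisfies the $1$-gap constraint.
\end{lemma}

\begin{proof}
Delete the chains of the vertices labeled $\star$, which include all vertices
with loops. For every other vertex $v$, keep the $m$ pairs $(v_j,v_{j+1})$ with
$1\le j\le3m$ and $j\equiv c(v)\pmod3$. Markers of $v$ with index congruent to
$c(v)+2$ are then deleted. We keep at least $2m(1-\eps)N\ge(2/3-2\eps)n$ markers.

A kept pair spans a marker only in the block of an edge $(u,v)$, and there it
spans exactly one. We check that this marker is deleted. This is clear if one
end of the edge has the label $\star$. Otherwise $c(v)=c(u)+1$. A kept pair
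$(u_j,u_{j+1})$ spans $v_j$, where $j\equiv c(u)\equiv c(v)+2$. A kept pair
$(v_j,v_{j+1})$ spans $u_{j+1}$, where $j+1\equiv c(v)+1\equiv c(u)+2$. In both
cases the spanned marker is deleted, so every kept pair is joined.
\end{proof}

\begin{lemma}\label{lem:no}
In case \textup{(b)} every solution has at most $2\eps n$ markers.
\end{lemma}

\begin{proof}
Fix a solution. For $1\le j<L$, let $I_j$ be the set of vertices $v$ that have
a joined pair $(v_a,v_b)$ with $a\le j<b$. No vertex of $I_j$ has a loop.

Suppose that $I_j$ contains an edge $(u,v)$. In the block of this edge, the
intervals of the two joined pairs both contain the segment from $v_j$ to
$u_{j+1}$. Their four ends are distinct markers of the solution. So one of the
pairs spans an end of the other, a contradiction. Hence $|I_j|<\eps N$.

A joined pair $(v_a,v_b)$ is determined by $v$ and $a$, and it has $v\in I_a$.
So there are at most $\sum_j|I_j|\le\eps n$ joined pairs. Every marker of the
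solution belongs to one of them.
\end{proof}

After rescaling $\eps$, these two lemmas prove Theorem~\ref{thm:hard} and the
hardness statements of Theorems~\ref{thm:forest} and~\ref{thm:gap}.

\subsection{Reduction from Unique Games to cyclic labeling}\label{sec:ug}

We now prove Lemma~\ref{lem:digraph}. We use three known ingredients.

\paragraph{Unique games.}
An instance consists of a biregular bipartite graph with sides $U$ and $W$, and
a permutation $\pi_e$ of $[R]=\{1,\ldots,R\}$ for each edge $e$. An assignment
$\ell:U\cup W\to[R]$ satisfies $e=(u,w)$ if $\pi_e(\ell(u))=\ell(w)$. The
conjecture, in its usual regular form~\cite{Kh02,KR08,Sv13}, states the
following. For every $\eta>0$ there is an $R$ for which it is NP-hard to tell
whether some assignment satisfies a fraction $1-\eta$ of the edges, or no
assignment satisfies more than a fraction $\eta$.

\paragraph{Influences.}
Let $\Omega$ be a finite set with the uniform measure. For
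$f:\Omega^R\to[0,1]$, let $\Inf_i^{\le k}(f)$ be the degree-$k$ influence of the
$i$th coordinate, as defined in~\cite{DMR09}. It is a convex function of $f$,
it is at most $1$, and its sum over $i$ is at most $k$.

Let $T$ be a symmetric Markov chain on $\Omega$ whose nontrivial eigenvalues
have absolute value less than $1$. Let $\xi\in\Omega^R$ be uniform, and let
$\xi'$ arise from $\xi$ by an independent step of $T$ in each coordinate.
Theorem~3.1 of Dinur, Mossel, and Regev~\cite{DMR09} has the following
consequence. For every $\mu>0$ there are $\beta,\tau>0$ and $k$, independent of
$R$, such that
\begin{equation}\label{eq:dmr}
\Ex[f(\xi)g(\xi')]\ge\beta
\end{equation}
whenever $f,g:\Omega^R\to[0,1]$ have means at least $\mu$ and
$\Inf_i^{\le k}(f)<\tau$ for all $i$.

\paragraph{Expanders.}
For every $\lambda>0$ there is an $r$ such that, for every $\Delta$, one can
construct in time polynomial in $\Delta$ an $r$-regular multigraph on
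$[\Delta]$ whose nontrivial normalized eigenvalues have absolute value at most
$\lambda$. By the expander mixing lemma, if a set has density at least
$\alpha$, then at most a fraction $\lambda^2/\alpha$ of the vertices have no
neighbor in it. See~\cite{HLW06,Di07}.

\paragraph{Step 1: a regular digraph.}
Put $\alpha=\eps/2$, $M=\lceil1/\alpha\rceil$, and $\Omega=\Z_3\times[M]$. From
$(a,b)$, the chain $T$ draws $a'\in\Z_3$ and $b'\in[M]$ uniformly. It moves to
$(a',b')$ if $b=1$ or $b'=1$, and to $(a,b')$ otherwise. This chain is
symmetric, irreducible, and aperiodic. Take $\beta,\tau,k$
from~\eqref{eq:dmr} with $\mu=\alpha/2$, and put $\gamma=\alpha\beta/4$. These
constants do not depend on $\eta$, which we choose later.

Let $\sigma(a,b)=(a+1,b)$, applied coordinatewise, and write
$(\xi\circ\pi)_j=\xi_{\pi(j)}$. Given a unique game, we form a multidigraph
$\Gamma$ on $U\times\Omega^R$. Choose $w\in W$ uniformly, then two independent
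uniform edges $e=(u,w)$ and $e'=(u',w)$, and then $\xi,\xi'$ as above. For each
of the polynomially many equally likely outcomes, create an edge
$$
\text{from}\quad(u,\;\xi\circ\pi_e)\quad\text{to}\quad
(u',\;\sigma(\xi')\circ\pi_{e'}).
$$
The tail and the head are each uniformly distributed. So all in-degrees and
out-degrees of $\Gamma$ have a common value $\Delta$.

Suppose that an assignment $\ell$ satisfies a fraction $1-\eta$ of the game.
For a vertex $(u,\zeta)$ with $\zeta_{\ell(u)}=(a,b)$, use the label $\star$ if
$b=1$ and the label $a$ otherwise. At most a fraction $\alpha$ of the labels are
$\star$. If $e$ and $e'$ are both satisfied, then the labels of the tail and the
head are read from $\xi_{\ell(w)}$ and $\sigma(\xi'_{\ell(w)})$, so the edge is
not violated. Thus at most a fraction $2\eta$ of the edges of $\Gamma$ are
violated.

Suppose instead that no assignment satisfies more than a fraction $\eta$, where
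$\eta<\alpha\tau^2/(16k)$. We claim that every vertex set $I$ of density at
least $\alpha$ contains at least a fraction $\gamma$ of the edges of $\Gamma$.
Let $f_u(\zeta)$ be the indicator of $(u,\zeta)\in I$. Let $g_w(\xi)$ be the
average of $f_u(\xi\circ\pi_e)$ over the edges $e=(u,w)$. The fraction of edges
inside $I$ is
$$
\Ex_w\,\Ex\bigl[g_w(\xi)\,g_w(\sigma(\xi'))\bigr].
$$

Call $w$ \emph{influential} if $\Inf_i^{\le k}(g_w)\ge\tau$ for some $i$, and in
that case assign one such $i$ to $w$. By convexity, at least a fraction
$\tau/2$ of the edges $e=(u,w)$ at $w$ then have
$\Inf^{\le k}_{\pi_e^{-1}(i)}(f_u)\ge\tau/2$. Assign to each $u$ a random one of
the at most $2k/\tau$ coordinates with degree-$k$ influence at least $\tau/2$ on
$f_u$, if there is one. If a fraction $\alpha/4$ of $W$ were influential, this
would satisfy an expected fraction at least
$(\alpha/4)(\tau/2)(\tau/2k)>\eta$ of the game. So less than a fraction
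$\alpha/4$ of $W$ is influential.

On the other hand, $g_w$ has mean at least $\alpha/2$ for at least a fraction
$\alpha/2$ of $W$, and $g_w\circ\sigma$ has the same mean as $g_w$. Hence
\eqref{eq:dmr} applies to at least a fraction $\alpha/4$ of $W$. This proves the
claim.

\paragraph{Step 2: bounding the degree.}
Choose $\lambda$ with $2\lambda^2/\alpha<\gamma$, and let $X$ be the
corresponding $r$-regular expander on $[\Delta]$. Now fix $\eta$ so that
$\eta<\alpha\tau^2/(16k)$ and $2\eta r\le\alpha$.

At each vertex of $\Gamma$, number the outgoing edges by $[\Delta]$, and
likewise the incoming edges. Replace each vertex $v$ by a cloud
$\{v\}\times[\Delta]$. If an edge $(u,v)$ is the $i$th out of $u$ and the $j$th
into $v$, replace it by the edges from $(u,i')$ to $(v,j')$ for all neighbors
$i'$ of $i$ and $j'$ of $j$ in $X$. The new digraph has in-degrees and
out-degrees at most $D=r^2$. Its number $N$ of vertices equals the number of
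edges of $\Gamma$.

If the game is almost satisfiable, copy the label of each vertex to its cloud.
For each violated edge of $\Gamma$, relabel with $\star$ the at most $r$ tails
of the edges that replace it. No edge is violated now, and $\star$ is used at
most $(\alpha+2\eta r)N\le\eps N$ times. This is case (a).

Otherwise, let $J$ be a set of at least $\eps N=2\alpha N$ new vertices. Let $I$
be the set of vertices of $\Gamma$ in whose cloud $J$ has density at least
$\alpha$. Then $I$ has density at least $\alpha$, so it contains at least
$\gamma N$ edges of $\Gamma$. By expansion, for at most $(\lambda^2/\alpha)N$ of
these edges no replacing edge has its tail in $J$, and the same holds for
heads. Since $2\lambda^2/\alpha<\gamma$, some edge of $\Gamma$ has both a
replacing tail and a replacing head in $J$. These two vertices form an edge
inside $J$. This is case (b), and Lemma~\ref{lem:digraph} is proved.

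\section{Results for related problems}\label{sec:more}

\paragraph{A $6$-approximation for \gapcmsr{\delta}{d}.}
Call a pair \emph{short} if it spans at most $\delta$ markers in each map.
Change the definition of ``joined'' by requiring the pair to be short, and keep
only the short arcs in $E$. The solutions are again the sets without lone
markers. Lemma~\ref{lem:arcs} still holds, because $(u,w)$ and $(w,v)$ are short
whenever $(u,v)$ is short and $u\prec w\prec v$. So $\lp\le k^*$, and we run
the three steps of Section~\ref{sec:general}.

Lemma~\ref{lem:two} can now fail, because it may produce a pair that is not
short. We replace it by the following count. Let $C$ be a component of
$F_\theta$ with $b$ non-survivors and with survivors $s_1<s_2<\cdots$. For
consecutive survivors $s_j$ and $s_{j+1}$, connectivity gives an arc $(u,v)$ of
$C$ with $u\le s_j<v$. This arc spans no survivor, so $u=s_j$ and
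$v\le s_{j+1}$. Hence either $(s_j,s_{j+1})$ is an arc of $F_\theta$, and is
therefore joined, or a non-survivor of $C$ lies between $s_j$ and $s_{j+1}$ in
$G_1$.

The survivors of $C$ thus form at most $b+1$ runs connected by joined pairs, and
only a run of length one can give a lone marker. If $C$ has an anchored marker,
then some run has length at least two. By the bounds on $\chi(C)$ in
Lemma~\ref{lem:euler}, the component has at most $b+\chi(C)$ lone markers.
Averaging over $\theta$, and using Lemma~\ref{lem:p} and~\eqref{eq:q}, we obtain
$$
n-|K|\le\sum_z\bigl(4x'_z+\max\{q'_z,0\}\bigr)\le6\sum_zx'_z\le6k^*.
$$
This finishes the proof of Theorem~\ref{thm:gap}.

\paragraph{Paired approximation.}
If $k^*\ge n/(3+\eps)$, then every solution is a $(3+\eps)$-approximation for
\cmsr{d}. Otherwise Theorem~\ref{thm:main} gives
$$
|K|\ge\frac{n-3k^*}{2}>\frac{\eps n}{2(3+\eps)}\ge\frac{l^*}{2+6/\eps}.
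$$
For the lower bound, choose $\eps'>0$ so small that
$(3-\eps)(1/3+\eps')<1-\eps'$ and $(2/3-\eps')/c>\eps'$. When
$k^*\le(1/3+\eps')n$, either of the two approximation guarantees yields a
solution with more than $\eps'n$ markers. No such solution exists when
$k^*\ge(1-\eps')n$. So Theorem~\ref{thm:hard}, applied with $\eps'$, proves
Corollary~\ref{cor:paired}.

\section{Concluding remarks}\label{sec:remarks}

Under the Unique Games Conjecture, the best ratio for \cmsr{d} with unbounded
$d$ lies between $3$ and $4$. We conjecture that it is $3$. By
Theorem~\ref{thm:forest}, only short cycles of $H$ stand in the way. The loss in
our analysis occurs at one place. Cancelling cycles can make $q'_z$ negative,
and \eqref{eq:r1} gives no credit for this. Inequality~\eqref{eq:r2} does give
credit, which is why the noise threshold comes out exactly.

Our lower bound requires many maps, and for two maps the ratio $2$
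of~\cite{JGZZ19} is better than ours. The best ratios for small fixed $d$ remain
open. It would also be useful to have a combinatorial algorithm with a ratio
independent of $d$, and to know whether such a ratio is possible when a marker
may occur more than once in a map.

\end{document}
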